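\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}

\DeclareMathOperator{\cf}{cf}
\newcommand{\gch}{\mathrm{GCH}}
\newcommand{\ch}{\mathrm{CH}}
\newcommand{\zfc}{\mathrm{ZFC}}
\newcommand{\pfa}{\mathrm{PFA}}

\begin{document}

\title{Cofinal types and Dyck paths: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shalev proved that the Dyck $(n+2)$-paths embed into the Tukey order of directed sets of size at most $\aleph_n$, and determined under $\gch$ which successive pairs of this copy have a directed set between them. We give short proofs of both theorems. The embedding is given by a product formula and verified by one pigeonhole argument. The empty intervals are explained by the fact that, for any directed set $G$ and regular $\kappa$, nothing lies strictly between $G$ and $G\times\kappa$. The other intervals are filled by two explicit directed sets, without colorings, guessing principles or elementary submodels.
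\end{abstract}
\maketitle

\section{Introduction}

The comparison of directed sets by cofinal type goes back to Tukey \cite{Tuk40}, Schmidt \cite{Sch55} and Isbell \cite{Isb72}. Write $\mathcal D_{\aleph_n}$ for the class of cofinal types of directed sets of size at most $\aleph_n$. Todor\v{c}evi\'{c} \cite{Tod85} proved that $\mathcal D_{\aleph_1}$ has exactly five members under $\pfa$, and $2^{\aleph_1}$ members under $\ch$. Kuzeljevi\'{c} and Todor\v{c}evi\'{c} \cite{KT21} exhibited fourteen members of $\mathcal D_{\aleph_2}$ in $\zfc$, and settled several of the intervals between them. Shalev \cite{Sha23} then treated all finite $n$. The purpose of this note is to give simpler proofs of his two main theorems.

Let $\mathcal S_n$ consist of the finite products of the directed sets $1$, $\omega_k$ and $[\omega_k]^{<\omega_m}$, where $m<k\leq n$ in the last case and $k\le n$ in the second. As in \cite{Sha23}, a Dyck $(n+2)$-path is identified with its sequence of column heights. Thus the set $\mathcal K_{n+2}$ of these paths consists of the integer sequences $p=\langle p_0,\dots,p_n\rangle$ such that
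\[
0\leq p_0\leq\dots\leq p_n\qquad\text{and}\qquad p_k\leq k+1\text{ for all }k\leq n.
\]
Its size is the Catalan number $c_{n+2}$ (see \cite{Sta15}). We write $p\vartriangleleft q$ if $p\neq q$ and $q_k\leq p_k$ for all $k\leq n$. To a path $p$ we attach the directed set
\[
G_p:=\prod_{k\leq n}[\omega_k]^{<\omega_{p_k}}.
\]

\begin{thma}[Shalev]
The map $p\mapsto G_p$ induces an isomorphism from $(\mathcal K_{n+2},\vartriangleleft)$ onto $(\mathcal S_n/{\equiv_T},<_T)$. Consequently, $\mathcal D_{\aleph_n}$ has at least $c_{n+2}$ members.
\end{thma}

An immediate successor of a path is obtained by lowering one of its coordinates by one. The second theorem says that this step determines whether the corresponding interval of $\mathcal D_{\aleph_n}$ is empty.

\begin{thmb}[Shalev]
Let $q$ be an immediate successor of $p$ in $\mathcal K_{n+2}$, and let $k$ be the coordinate at which they differ, so that $q_k\leq k$.
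\begin{enumerate}
\item If $q_k=k$, then no directed set lies strictly between $G_p$ and $G_q$.
\item If $q_k<k$ and $\gch$ holds, then some member of $\mathcal D_{\aleph_n}$ lies strictly between $G_p$ and $G_q$.
\end{enumerate}
\end{thmb}

In the terminology of \cite{Sha23}, the pair $(p,q)$ is on the $(k-q_k)$-diagonal.

The proof of Theorem~A in \cite{Sha23} reduces products to a normal form, encodes the normal forms by a recursion, and compares the codes case by case. The formula for $G_p$ keeps the redundant factors, and this makes these steps unnecessary. For Theorem~B(1), we prove a more general statement in one paragraph. For Theorem~B(2), \cite{Sha23} has three constructions. One uses a coloring theorem of Inamdar and Rinot and an elementary submodel, one uses an unbounded family in ${}^\omega\omega$ and a partition relation, and one uses a guessing principle obtained from Shelah's theorem on diamonds. We use instead ${}^\lambda\lambda$ and an ideal defined from a stationary set. Both examples come from classical sources, namely an argument of Galvin \cite{BHM75} and a construction of Todor\v{c}evi\'{c} \cite{Tod85}. More precise credits accompany the proofs. No result of \cite{KT21} or \cite{Sha23} is assumed.

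\subsection{Organization of this paper}
Section~\ref{sec-small} introduces the one Tukey invariant on which the paper is based. Section~\ref{sec-catalan} proves Theorem~A and reduces Theorem~B to two statements about general directed sets. These are proved in Sections \ref{sec-empty} and~\ref{sec-nonempty}. Section~\ref{sec-remarks} compares our hypotheses with those of \cite{Sha23}.

\subsection{Notation}
The letters $\theta,\lambda,\kappa$ always denote infinite regular cardinals, and $E^\kappa_\theta:=\{\alpha<\kappa\mid\cf(\alpha)=\theta\}$. Families of sets are ordered by inclusion, and products coordinatewise. For $i\leq k+1<\omega$ we abbreviate
\[
P_{i,k}:=[\omega_k]^{<\omega_i}.
\]

\subsection{Preliminaries}
Directed sets are nonempty. A map $f:D\to E$ between directed sets is \emph{Tukey} if it sends unbounded sets to unbounded sets. We write $D\leq_T E$ if such a map exists, and $\equiv_T$ and $<_T$ have the usual meaning. The least size of a cofinal subset of $D$ is $\cf(D)$. We call $D$ \emph{$({<}\theta)$-directed} if all its subsets of size less than $\theta$ are bounded.

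Two basic facts are used without mention. A directed set is Tukey equivalent to each of its cofinal subsets \cite{Tuk40}. A finite product of directed sets is the least upper bound of its factors in the Tukey order \cite[Proposition~2]{Tod85}. By the first fact,
\[
P_{k,k}\equiv_T\omega_k\qquad\text{and}\qquad P_{k+1,k}\equiv_T1,
\]
since the ordinals are cofinal in $P_{k,k}$ and $P_{k+1,k}$ has a largest element.

In Section~\ref{sec-stationary} we also use three textbook results \cite{Jec03}: Fodor's lemma, Hausdorff's formula $(\lambda^+)^\theta=\lambda^\theta\cdot\lambda^+$, and the fact that a stationary subset of $\lambda^+$ splits into two disjoint stationary sets.

\section{Small directed sets}\label{sec-small}

We begin with two well-known lemmas, which supply the positive Tukey reductions.

\begin{lemma}[Schmidt \cite{Sch55}]\label{lem-schmidt}
If $D$ is $({<}\theta)$-directed and $\cf(D)\leq\kappa$, then $D\leq_T[\kappa]^{<\theta}$.
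\end{lemma}
\begin{proof}
Let $\{d_\alpha\mid\alpha<\kappa\}$ be cofinal in $D$, and send each $d\in D$ to a singleton $\{\alpha\}$ with $d\leq d_\alpha$. If the image of a set $X$ is bounded by $y\in[\kappa]^{<\theta}$, then any upper bound of $\{d_\alpha\mid\alpha\in y\}$ bounds $X$.
\end{proof}

\begin{lemma}\label{lem-P}
$P_{i,k}$ is $({<}\omega_i)$-directed and $\cf(P_{i,k})\leq\omega_k$. Hence $P_{i,k}\leq_T P_{a,b}$ whenever $a\leq i$ and $k\leq b$.
\end{lemma}
\begin{proof}
Directedness follows from the regularity of $\omega_i$. The bound on the cofinality is clear for $i\in\{k,k+1\}$. For $k>i$ it follows by induction on $k$, as $P_{i,k}$ is the union of the sets $[\alpha]^{<\omega_i}\cong P_{i,k-1}$ for $\omega_{k-1}\leq\alpha<\omega_k$. Now apply Lemma~\ref{lem-schmidt}.
\end{proof}

The negative results rest on the following notion.

\begin{definition}
Let $\theta\leq\kappa$. A subset $X$ of a directed set $D$ is \emph{$\theta$-bounded} if every subset of $X$ of size at most $\theta$ is bounded in $D$. We say that $D$ is \emph{$(\kappa,\theta)$-small} if it is the union of fewer than $\kappa$ many $\theta$-bounded sets.
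\end{definition}

This is a covering form of calibre $(\kappa,\kappa,\theta)$ (see \cite{GM18}). Its negation is essentially the partition property that \cite{KT21} and \cite{Sha23} verify for their intermediate directed sets.

\begin{lemma}\label{lem-small}
Let $\theta\leq\kappa$, and let ``small'' mean $(\kappa,\theta)$-small.
\begin{enumerate}
\item If $\cf(D)<\kappa$, or if $D$ is $({<}\theta^+)$-directed, then $D$ is small.
\item A finite product of small directed sets is small.
\item If $D\leq_T E$ and $E$ is small, then $D$ is small.
\item $[\kappa]^{<\theta}$ is not small.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In the first case $D$ is a union of fewer than $\kappa$ bounded sets. In the second, $D$ itself is $\theta$-bounded.

(2) A product of $\theta$-bounded sets is $\theta$-bounded.

(3) The preimage of a $\theta$-bounded set under a Tukey map is $\theta$-bounded.

(4) A $\theta$-bounded subset of $[\kappa]^{<\theta}$ contains fewer than $\theta$ singletons. As $\kappa$ is regular, fewer than $\kappa$ such sets cannot contain all $\kappa$ singletons.
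\end{proof}

\section{The Catalan structure}\label{sec-catalan}

Recall that $G_p=\prod_{k\leq n}P_{p_k,k}$. This is equivalent to a member of $\mathcal S_n$, and it has cofinality at most $\aleph_n$ by Lemma~\ref{lem-P}. For example, when $n=1$ the paths $\langle1,2\rangle$, $\langle0,2\rangle$, $\langle1,1\rangle$, $\langle0,1\rangle$, $\langle0,0\rangle$ give the five classical types $1$, $\omega$, $\omega_1$, $\omega\times\omega_1$, $[\omega_1]^{<\omega}$. The next lemma recovers the path $p$ from the cofinal type of $G_p$.

\begin{lemma}\label{lem-key}
Let $p\in\mathcal K_{n+2}$, $k\leq n$ and $i\leq k+1$.
\begin{enumerate}
\item If $i<p_k$, then $G_p$ is $(\omega_k,\omega_i)$-small.
\item $P_{i,k}\leq_T G_p$ if and only if $p_k\leq i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Note that $i\leq k$. For $j<k$, the factor $P_{p_j,j}$ has cofinality less than $\omega_k$. For $j\geq k$, it is $({<}\omega_{i+1})$-directed, because $p_j\geq p_k>i$. Apply Lemma~\ref{lem-small}(1),(2).

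(2) If $p_k\leq i$, then $P_{i,k}\leq_T P_{p_k,k}\leq_T G_p$ by Lemma~\ref{lem-P}. Otherwise, $P_{i,k}\not\leq_T G_p$ by (1) and Lemma~\ref{lem-small}(3),(4).
\end{proof}

\begin{proof}[Proof of Theorem~A]
We have $G_p\leq_T G_q$ iff $P_{p_k,k}\leq_T G_q$ for all $k\leq n$. By Lemma~\ref{lem-key}(2), this holds iff $q_k\leq p_k$ for all $k\leq n$. So $p\mapsto G_p$ induces an order embedding.

To see that it is onto, note that each member of $\mathcal S_n$ is equivalent to a product $G=\prod_{(a,b)\in A}P_{a,b}$, for some set $A$ of pairs with $a\leq b\leq n$. Define a path $p$ by
\[
p_k:=\min\bigl(\{k+1\}\cup\{a\mid (a,b)\in A\text{ for some }b\geq k\}\bigr).
\]
If $(a,b)\in A$, then $p_b\leq a$, so $P_{a,b}\leq_T G_p$. Thus $G\leq_T G_p$. Conversely, for each $k\le n$, either $p_k=k+1$ and $P_{p_k,k}\equiv_T1$, or $(p_k,b)\in A$ for some $b\geq k$ and $P_{p_k,k}\leq_T P_{p_k,b}\leq_T G$. Thus $G_p\leq_T G$.
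\end{proof}

We now derive Theorem~B from the results of the next two sections.

\begin{proof}[Proof of Theorem~B]
Let $k$ be least with $q_k<p_k$. Lowering $p_k$ by one yields a path $p'$, since $p_{k-1}=q_{k-1}\leq q_k\leq p_k-1$ when $k>0$. We have $p\vartriangleleft p'\trianglelefteq q$, so $p'=q$. Put $i:=q_k=p_k-1\leq k$. The only factor of $G_q$ that differs from the corresponding factor of $G_p$ is $P_{i,k}$, and $G_p\leq_T G_q$. Hence
\[
G_q\equiv_T G_p\times[\omega_k]^{<\omega_i}.
\]

$\blacktriangleright$ If $i=k$, then $G_q\equiv_T G_p\times\omega_k$, and the interval is empty by Theorem~\ref{thm-empty}.

$\blacktriangleright$ If $i<k$, let $\theta:=\omega_i$ and $\lambda:=\omega_{k-1}$. By Lemma~\ref{lem-key}(1), $G_p$ is $(\lambda^+,\theta)$-small. Under $\gch$, Theorem~\ref{thm-nonempty} gives a directed set $D$ of size at most $\aleph_k$ with $G_p<_T G_p\times D<_T G_q$. As $\cf(G_p\times D)\leq\aleph_n$, the type of $G_p\times D$ belongs to $\mathcal D_{\aleph_n}$.
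\end{proof}

\section{Empty intervals}\label{sec-empty}

The following theorem is proved in \cite[\S4]{Sha23} when $G$ is a product of a special form. The sequence of bounds $d_\alpha$ below occurs in one of the cases of that proof. We observe that this step alone suffices, and that it requires nothing of $G$.

\begin{theorem}\label{thm-empty}
Let $G$ be any directed set, and let $\kappa$ be regular. If $G\leq_T D\leq_T G\times\kappa$, then $D\equiv_T G$ or $D\equiv_T G\times\kappa$.
\end{theorem}
\begin{proof}
Let $d\mapsto(f(d),g(d))$ be a Tukey map from $D$ to $G\times\kappa$. If $f$ is Tukey, then $D\equiv_T G$. Otherwise, fix an unbounded $X\subseteq D$ such that $f[X]$ is bounded. For each $\alpha<\kappa$, the set $X_\alpha:=\{d\in X\mid g(d)\leq\alpha\}$ has bounded image in $G\times\kappa$, so it has an upper bound $d_\alpha\in D$. If $A\subseteq\kappa$ is unbounded, then $X=\bigcup_{\alpha\in A}X_\alpha$, and therefore $\{d_\alpha\mid\alpha\in A\}$ is unbounded. So $\alpha\mapsto d_\alpha$ witnesses $\kappa\leq_T D$, and hence $G\times\kappa\leq_T D$.
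\end{proof}

\section{Non-empty intervals}\label{sec-nonempty}

The goal of this section is the following theorem. Under $\gch$, one of its two hypotheses holds for every pair of regular cardinals $\theta\leq\lambda$.

\begin{theorem}\label{thm-nonempty}
Let $\theta\leq\lambda$ be regular, and assume one of the following:
\begin{enumerate}
\item[(I)] $\theta=\lambda$, $\lambda^{<\lambda}=\lambda$ and $2^\lambda=\lambda^+$;
\item[(II)] $\theta<\lambda$ and $\lambda^\theta=\lambda$.
\end{enumerate}
Then there is a directed set $D$ of size at most $\lambda^+$ such that, for every $(\lambda^+,\theta)$-small directed set $G$,
\[
G<_T G\times D<_T G\times[\lambda^+]^{<\theta}.
\]
\end{theorem}

From now on, $\kappa:=\lambda^+$. We first isolate what is needed of $D$.

\begin{lemma}\label{lem-criterion}
The conclusion of Theorem~\ref{thm-nonempty} holds for any directed set $D$ such that:
\begin{enumerate}
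\item[(a)] $D$ is $({<}\theta)$-directed and $|D|\leq\kappa$;
\item[(b)] $D$ is not $(\kappa,\theta)$-small;
\item[(c)] $D$ has calibre $(\kappa,\theta)$, that is, for every sequence $\langle d_\alpha\mid\alpha<\kappa\rangle$ in $D$ there is $B\in[\kappa]^\theta$ such that $\{d_\alpha\mid\alpha\in B\}$ is bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G$ be $(\kappa,\theta)$-small. By (a) and Lemma~\ref{lem-schmidt}, $G\leq_T G\times D\leq_T G\times[\kappa]^{<\theta}$. By (b) and Lemma~\ref{lem-small}(3), $D\not\leq_T G$, so the first inequality is strict.

For the second, consider any map $h:[\kappa]^{<\theta}\to G\times D$, and write $h(\{\alpha\})=(g_\alpha,d_\alpha)$. As $G$ is small, there is $A\in[\kappa]^\kappa$ such that $\{g_\alpha\mid\alpha\in A\}$ is $\theta$-bounded. By (c), there is $B\in[A]^\theta$ such that $\{d_\alpha\mid\alpha\in B\}$ is bounded. Then $h$ sends the unbounded set $\{\{\alpha\}\mid\alpha\in B\}$ to a bounded set, so it is not Tukey.
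\end{proof}

Theorem~\ref{thm-nonempty} thus follows from Lemmas \ref{lem-baire} and~\ref{lem-stationary} below.

\subsection{A directed set for the case $\theta=\lambda$}

For $\lambda=\omega$, the example below is one of those considered by Isbell \cite{Isb72}. For uncountable $\lambda$, it is known to be Tukey equivalent to the club filter on $\lambda$ (see \cite[\S3]{BMS25}). The proof of (c) is Galvin's argument for normal filters \cite{BHM75}, written for functions.

\begin{lemma}\label{lem-baire}
Under \textup{(I)}, the set $D:={}^\lambda\lambda$, ordered pointwise, satisfies \textup{(a)--(c)}.
\end{lemma}
\begin{proof}
(a) holds because $\lambda$ is regular and $2^\lambda=\kappa$.

(b) Let $X_\xi\subseteq D$ be $\lambda$-bounded for each $\xi<\lambda$. The set $\{f(\xi)\mid f\in X_\xi\}$ is bounded in $\lambda$, since all its values are attained by a subset of $X_\xi$ of size at most $\lambda$. Let $g(\xi)<\lambda$ be a strict upper bound for it. Then $g\notin\bigcup_{\xi<\lambda}X_\xi$.

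(c) Let $\langle f_\alpha\mid\alpha<\kappa\rangle$ be a sequence in $D$. Call $s\in{}^{<\lambda}\lambda$ \emph{rare} if $s\subseteq f_\alpha$ for at most $\lambda$ many $\alpha$. Since $\lambda^{<\lambda}=\lambda$, there is $\beta<\kappa$ such that $f_\beta$ has no rare initial segment. So we may recursively choose distinct ordinals $\alpha_\xi<\kappa$, for $\xi<\lambda$, with $f_{\alpha_\xi}\mathbin\upharpoonright\xi=f_\beta\mathbin\upharpoonright\xi$. For each $\eta<\lambda$,
\[
\{f_{\alpha_\xi}(\eta)\mid\xi<\lambda\}\subseteq\{f_\beta(\eta)\}\cup\{f_{\alpha_\xi}(\eta)\mid\xi\leq\eta\},
\]
and the right-hand side has size less than $\lambda$. Hence $\{f_{\alpha_\xi}\mid\xi<\lambda\}$ is bounded.
\end{proof}

\subsection{A directed set for the case $\theta<\lambda$}\label{sec-stationary}

Split $E^\kappa_\theta$ into two disjoint stationary sets $S$ and $T$, and let
\[
D_S:=\{x\in[\kappa]^{\leq\theta}\mid\sup(x\cap\gamma)<\gamma\text{ for all }\gamma\in S\}.
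\]
This is a variant of Todor\v{c}evi\'{c}'s directed set of countable closed subsets of a stationary set \cite{Tod85}. The corresponding example in \cite[\S5.3]{Sha23} only requires $x$ to have small intersection with one prescribed ladder to each $\gamma\in S$, and that is why a guessing principle is needed there. Our proof of (c) parallels the $\Delta$-system argument given for that example.

\begin{lemma}\label{lem-stationary}
Under \textup{(II)}, the set $D_S$ satisfies \textup{(a)--(c)}.
\end{lemma}
\begin{proof}
(a) The family $D_S$ contains all singletons and is closed under subsets. It is closed under unions of fewer than $\theta$ sets, because the points of $S$ have cofinality $\theta$. By Hausdorff's formula, $|D_S|\leq\kappa^\theta=\kappa$.

(b) Suppose that $D_S$ is covered by at most $\lambda$ sets. For one of them, say $X$, the set $A:=\{\alpha<\kappa\mid\{\alpha\}\in X\}$ is unbounded in $\kappa$. Pick $\delta\in S$ with $\sup(A\cap\delta)=\delta$, and pick $B\subseteq A\cap\delta$ cofinal in $\delta$ and of order type $\theta$. No member of $D_S$ includes $B$, so $X$ is not $\theta$-bounded.

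(c) Let $\langle x_\alpha\mid\alpha<\kappa\rangle$ be a sequence in $D_S$. The map $\alpha\mapsto\sup(x_\alpha\cap\alpha)$ is regressive on $S$. By Fodor's lemma and $\lambda^\theta=\lambda$, there are an unbounded $A\subseteq S$ and a set $r\in D_S$ such that $x_\alpha\cap\alpha=r$ for all $\alpha\in A$. Since $T$ is stationary, we may pick $\delta\in T$ such that $\sup(A\cap\delta)=\delta$ and $x_\alpha\subseteq\delta$ for all $\alpha<\delta$. Let $B\subseteq A\cap\delta$ be cofinal in $\delta$ and of order type $\theta$.

It suffices to show that $x:=\bigcup_{\alpha\in B}x_\alpha$ belongs to $D_S$. Clearly $|x|\leq\theta$. Let $\gamma\in S$, so that $\gamma\neq\delta$.

$\blacktriangleright$ If $\gamma>\delta$, then $\sup(x\cap\gamma)\leq\delta<\gamma$.

$\blacktriangleright$ If $\gamma<\delta$, then $x_\alpha\cap\gamma\subseteq r$ for all $\alpha\in B\setminus\gamma$, so
\[
x\cap\gamma\subseteq r\cup\bigcup_{\alpha\in B\cap\gamma}x_\alpha.
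\]
The right-hand side is a union of fewer than $\theta$ members of $D_S$, and so belongs to $D_S$. Hence $\sup(x\cap\gamma)<\gamma$.
\end{proof}

\section{Concluding remarks}\label{sec-remarks}

Theorems A and~B(1) hold in $\zfc$. Theorem~B(2) needs some extra hypothesis, since under $\pfa$ nothing lies strictly between $\omega\times\omega_1$ and $[\omega_1]^{<\omega}$ \cite{Tod85}. Both our proof and that of \cite{Sha23} use only a fragment of $\gch$ for each interval. With $i=q_k$, the fragments compare as follows.
\begin{itemize}
\item For $i<k-1$, we use only $\aleph_{k-1}^{\aleph_i}=\aleph_{k-1}$. The additional guessing principle assumed in \cite{Sha23} is not needed.
\item For $i=k-1>0$, our hypothesis (I) is equivalent to the one in \cite{Sha23}.
\item For $i=0$ and $k=1$, we use $\ch$, whereas \cite{Sha23} needs only $\mathfrak b=\omega_1$. This refinement is not part of Theorem~B, and we have not reproved it.
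\end{itemize}

\end{document}
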